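\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lang}{\mathcal{L}}

\title{Sublinear block gluing without entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every two-dimensional SFT embeds in an $O(n/\log n)$-block gluing SFT of the same entropy, which is aperiodic if the original one is. For sufficiently regular $f$, an aperiodic $O(f)$-block gluing SFT of zero entropy exists exactly when $\sum f(n)/n^2$ diverges. Without the entropy constraint, aperiodicity is compatible with gaps of size $O(n^{11/12})$. These results answer two questions of Salo and T\"orm\"a.
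\end{abstract}

\section{Introduction}

A two-dimensional subshift is \emph{$f$-block gluing} when any two of its $n$-by-$n$ patterns occur together in every relative position that leaves a gap of at least $f(n)$ between them. The slower $f$ grows, the stronger the mixing, and the harder it is for a subshift of finite type (SFT) to enforce any large-scale structure.

Gangloff and Sablik \cite{GaSa21}, who introduced the notion, identified two regimes. When $f = o(\log n)$, an $f$-block gluing SFT has dense periodic points and computable entropy, as was known for constant $f$ \cite{PaSc15}. When $f$ is linear, it can be aperiodic, and its entropy can be any nonnegative $\Pi^0_1$ number, just as for general SFTs \cite{HoMe10}. Outside the class of SFTs, even strong irreducibility is compatible with the absence of totally periodic points \cite{Ho24}.

Salo and T\"orm\"a \cite{SaTo26} recently constructed an aperiodic linearly block gluing SFT of entropy dimension $1$, and thus of zero entropy. They also realized many intermediate growth rates as optimal gaps, by SFTs that have fixed points. Their Question~2 asks whether an aperiodic SFT of zero entropy can have a sublinear gap, and their Question~3 asks whether sublinear gaps allow all $\Pi^0_1$ entropies. To our knowledge, no aperiodic SFT with a sublinear gap was known, whatever its entropy.

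We determine how far the linear gap in their theorem can be lowered:

\begin{theorem}
\label{thm:threshold}
Let $f$ be admissible. There is an aperiodic $O(f)$-block gluing $\Z^2$ SFT of zero entropy if and only if $\sum_n f(n)/n^2 = \infty$.
\end{theorem}

Admissibility (Definition~\ref{def:adm}) asks that $f$ be monotone, efficiently computable, and between $n^{11/12}$ and $o(n)$. For instance, the gaps $n/\log n$ and $n/(\log n \log\log n)$ are possible, while $n/(\log n)^{1+\epsilon}$ is not. The entropy dimension cannot stay at $1$, since a sublinear gap forces it to be $2$ (Proposition~\ref{prop:lower}).

The existence part is a special case of an embedding theorem:

\begin{theorem}
\label{thm:embed}
Let $f$ be admissible and let $Y$ be a nonempty $\Z^2$ SFT. Then $Y$ embeds in an $O(f)$-block gluing $\Z^2$ SFT $X$ such that
\begin{enumerate}
\item[(a)] if $Y$ is aperiodic, then so is $X$;
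\item[(b)] if $\sum_n f(n)/n^2 = \infty$, then $h(X) = h(Y)$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:main}
The entropies of aperiodic $O(n/\log n)$-block gluing $\Z^2$ SFTs are exactly the nonnegative $\Pi^0_1$ numbers. There is an aperiodic $O(n^{11/12})$-block gluing $\Z^2$ SFT.
\end{corollary}

The same series appears in the work of Gangloff and Hellouin de Menibus \cite{GaHe19}. They show that its divergence allows all $\Pi^0_1$ entropies among subshifts with decidable language, and they ask what happens for SFTs.

Our SFT consists of walls that end on other walls, a wall of length $\ell$ having thickness at least about $f(\ell)$. Two patterns are glued by cropping the walls and letting them end on new ones. The main point is to forbid four walls from ending on one another cyclically. This forces walls of all sizes, and when the series diverges the large walls crowd out the small ones.

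Three ingredients have precedents. Closing off a truncated picture by placing a new one against it is an idea from the boxes SFT of \cite{SaTo26}. The spiral argument of Lemma~\ref{lem:spiral} adapts the characterization of guillotine partitions by the absence of windmills, see \cite{AsCaFeFu24}. Finally, to forbid cycles we need a digraph without short cycles in which every small set of vertices has a common out-neighbor. Such digraphs were shown to exist in \cite{An15}. Lemma~\ref{lem:labels} is an elementary version with the size bounds we need.

We do not locate the threshold for aperiodicity alone. It lies between $\log n$ and $n^{11/12}$, and the exponent $11/12$, which comes only from Lemma~\ref{lem:labels}, has not been optimized.

\begin{question}
Is there an aperiodic $O(\log n)$-block gluing SFT, or at least an $O(\sqrt{n})$-block gluing one?
\end{question}

\begin{question}
Can an $f$-block gluing SFT have uncomputable entropy if $f$ is admissible and $\sum_n f(n)/n^2$ converges?
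\end{question}

\section{Definitions}

\subsection{Subshifts}

All subshifts are two-dimensional. We write $\lang_n(X)$ for the set of $n \times n$ patterns that occur in configurations of $X$, and $N_n(X)$ for its cardinality. A nonempty subshift is \emph{aperiodic} if none of its configurations has a nonzero period. It is standard that for a $\Z^2$ SFT it suffices to exclude totally periodic configurations, and that every SFT is conjugate to one given by Wang tiles.

\subsection{Gluing properties}

As in \cite{GaSa21}, $X$ is \emph{$g$-block gluing} if for all $p, q \in \lang_n(X)$ and all $\vec v \in \Z^2$ with $\|\vec v\|_\infty \geq n + g(n)$, some configuration of $X$ contains $p$ at the origin and $q$ at $\vec v$. This implies the horizontal and vertical gluing used in \cite{SaTo26}. We say $X$ is \emph{$O(f)$-block gluing} if it is $Cf$-block gluing for some constant $C$.

\begin{definition}
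\label{def:adm}
A function $f : \Z_+ \to [1, \infty)$ is \emph{admissible} if
\begin{enumerate}
\item $f$ is nondecreasing, and $f(n)/n$ is nonincreasing with limit $0$;
\item $f(n) = \Omega(n^{11/12})$;
\item some deterministic Turing machine $M$ halts on input $1^\kappa$ after $\theta(\kappa) = \Theta(f(2^\kappa))$ steps, using $O(\kappa)$ tape cells.
\end{enumerate}
\end{definition}

The first condition makes $f$ subadditive. The second follows from the divergence of $\sum f(n)/n^2$ whenever $\log f(n)/\log n$ has a limit. The third holds if $f(2^\kappa)$ can be computed up to a constant factor in time polynomial in $\kappa$ and space $O(\kappa)$, since a machine can then compute it and count down to zero. All the sublinear gaps in the statements and examples above are admissible, after adjusting finitely many values.

\subsection{Entropy}

The \emph{entropy} of $X$ is $h(X) = \lim_n n^{-2} \log N_n(X)$, and its \emph{entropy dimension} is $\lim_n \log\log N_n(X)/\log n$ if the limit exists. By the variational principle \cite{Mi76} and the ergodic decomposition, $h(X)$ is the supremum of the entropies of the ergodic invariant probability measures on $X$.

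\section{Summable gaps}

The necessity of the divergence condition follows from a doubling argument of the kind used in \cite{GaHe19}.

\begin{proposition}
\label{prop:lower}
Let $g : \Z_+ \to \Z_+$ be nondecreasing with $g(n) = o(n)$, and let $X$ be a $g$-block gluing subshift with at least two configurations. Then $X$ has entropy dimension $2$. If $\sum_n g(n)/n^2 < \infty$, then $h(X) > 0$.
\end{proposition}

\begin{proof}
Choose $n_0$ so that $N_{n_0}(X) \geq 2$ and $g(n) \leq n$ for $n \geq n_0$, and let $n_{i+1} = 2n_i + g(3n_i)$. Take four patterns in $\lang_{n_i}(X)$ and glue them horizontally in pairs with gap $g(n_i)$. Extend one of the resulting rectangles downward and the other upward into squares of side $3n_i$, and glue these vertically with gap $g(3n_i)$. The four patterns now lie at fixed positions in a square of side $n_{i+1}$, so $N_{n_{i+1}}(X) \geq N_{n_i}(X)^4$. Thus $\log_2 N_{n_i}(X) \geq 4^i$, and the first claim follows from $n_{i+1}/n_i \to 2$.

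The intervals $[3n_i, 6n_i)$ are disjoint, and the sum of $g(n)/n^2$ over the $i$th one is at least $g(3n_i)/(12 n_i)$. If the series converges, then so does $\prod_i (1 + g(3n_i)/(2n_i))$. Hence $n_i = O(2^i)$ and $h(X) > 0$.
\end{proof}

\section{The wall SFT}

Fix an admissible $f$, its machine $M$, and a set of Wang tiles defining $Y$. We build $X$ in four layers. The letters $c$ and $C$ denote positive constants that depend only on these data.

\subsection{Bricks}

The first layer is a partition of the plane into \emph{bricks}, which are possibly infinite rectangles. Each brick has one of the four compass directions as its \emph{heading}. We state all definitions and rules for a brick heading north, and obtain the other cases by rotation.

The north, south, west and east sides of such a brick are its \emph{head}, \emph{tail}, \emph{face} and \emph{back}. An infinite brick lacks some of these. The head and the tail are the \emph{ends}. The \emph{length} is the number of rows and the \emph{thickness} is the number of columns. The columns are also called \emph{tracks}, and they are numbered from the face.

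Every face and every back is marked as \emph{closed} or \emph{cut}. A \emph{wall} is a brick that has a closed face and a closed back. The rules are as follows.
\begin{itemize}
\item[(B1)] Each head is contained in the closed face of a single brick.
\item[(B2)] Each cut side is contained in the closed face of a single brick, called its \emph{support}.
\item[(B3)] Walls have thickness at least $3$.
\end{itemize}
Thus a brick heading north ends on a brick heading west, and the support of its back, if the back is cut, heads north.

We use the following conventions in the remaining layers. Data attached to a side, or to an interval of a row or column, is repeated in each of its cells. Counting along a column is done by deterministic finite automata, whose states are recorded in the cells. An automaton may enter through an end of the brick, or from infinity, in any state. More generally, \emph{there are no boundary conditions except those that we list}. This is what will let us crop configurations.

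\subsection{Labels}

A \emph{symbol} consists of a \emph{value} in $\{0,1,2,3,4\}$ and a bit that tells whether it is a \emph{filter}. A \emph{label} is a nonempty finite word $w$ of symbols, and $w(r)$ denotes its value at position $r$.

Let $k(t)$ be the number of digits of $t$ in base $2^{100}$, and let $(a_1, a_2, a_3) = (89, 76, 55)$. A label of length $t$ is \emph{valid} if
\begin{itemize}
\item[(V1)] exactly one position, its \emph{name}, has value $4$;
\item[(V2)] for $v = 1,2,3$, fewer than $2^{a_v k(t)}$ positions have value at least $v$;
\item[(V3)] the filters form a prefix, whose length $\kappa$ satisfies $t \geq \kappa + \theta(\kappa)$.
\end{itemize}
A label $w'$ \emph{accepts} a label $w$ if at every position $r$ that both of them have,
\begin{equation}
\label{eq:accept}
w'(r) \geq w(r) - 1, \qquad \text{and} \qquad w'(r) = 4 \text{ implies } w(r) = 0.
\end{equation}

\begin{lemma}
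\label{lem:labels}
\begin{enumerate}
\item[(a)] There are no valid labels $w_i$, $i \in \Z/4\Z$, such that $w_{i+1}$ accepts $w_i$ for all $i$.
\item[(b)] There is a constant $C$ with the following property. For any valid labels of total length at most $N$, and any $T \geq C f(N)$, some valid label of length $T$ with $\lceil \log_2(N+1) \rceil$ filters accepts them all.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $w_0$ is the shortest. Its name $r$ is then a position of all four labels, and $w_1(r) \geq 3$, $w_2(r) \geq 2$, $w_3(r) \geq 1$. So $w_0$ does not accept $w_3$.

(b) Put $\alpha_v = a_v/100$ for $v \leq 3$ and $\alpha_4 = 0$. The bound in (V2) lies between $t^{\alpha_v}$ and $2^{a_v} t^{\alpha_v}$. Let $\psi(r)$ be the largest value that the given labels have at $r$, or $0$ if none has this position.

Fix $v$ and let $u = N^{1/(2 - \alpha_v)}$. A label of length $t > u$ has $O(t^{\alpha_v}) = O(t u^{\alpha_v - 1})$ positions of value at least $v$, and the other labels have no positions beyond $u$. Hence
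\[ |\{ r \mid \psi(r) \geq v \}| = O(u + N u^{\alpha_v - 1}) = O(N^{1/(2-\alpha_v)}). \]
For $v = 4, 3, 2, 1$, the last exponent is at most $0.5$, $0.69$, $0.807$, $0.901$, respectively. These are smaller than $\frac{11}{12}\alpha_3$, $\frac{11}{12}\alpha_2$, $\frac{11}{12}\alpha_1$, $\frac{11}{12}$, respectively.

Since $f(N) = \Omega(N^{11/12})$, for large $C$ there is a position $a \leq T$ with $\psi(a) = 0$. Give it value $4$, and give every other $r \leq T$ the value $\max(\psi(r) - 1, 0)$. This label accepts the given ones, and the estimates above give (V2). Finally, $\kappa = \lceil \log_2(N+1) \rceil$ satisfies $\kappa + \theta(\kappa) = O(f(N))$, which gives (V3).
\end{proof}

On the second layer, each track carries a symbol, so that each wall spells a label. In addition, signals travel east along the rows of a brick. At a closed face, every row starts a signal. A filter track stops every second signal that reaches it, other tracks stop none, and no signal may reach a closed back. Consequently, \emph{a wall with $\kappa$ filters has length less than $2^\kappa$}, and the signals can be drawn for every such length.

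\subsection{Rays}

The third layer transmits the label of each wall to the next wall, and checks it on the way.

Each row of a brick is either empty or carries a symbol, possibly with the marks \emph{first} and \emph{last}. The nonempty rows are grouped into intervals called \emph{rays}. Going south, a ray starts at a row marked first and stops at a row marked last. One or both marks may be missing, but only if the ray runs into an end of the brick or to infinity. A ray with both marks is \emph{full}, and it spells a label.

\begin{itemize}
\item[(R1)] Each head has one of the flags \emph{on}, \emph{no face} and \emph{no back}. The last two are forbidden if the brick has a closed face or a closed back, respectively; this is checked at the corners. If the flag is on, the tracks continue into the next brick as rows of a single ray, with the same symbols. A track along a closed face then continues as a row marked first, and a track along a closed back as a row marked last.
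\item[(R2)] At a cut back, each ray has one of the flags \emph{on}, \emph{no first} and \emph{no last}. The last two are forbidden if the ray has the corresponding mark. If the flag is on, the rows continue into the support with the same symbols and marks, and with the computation described in (R5).
\item[(R3)] Every nonempty row at a closed face is a continuation as in (R1) or (R2).
\item[(R4)] Where a row marked first meets a closed face, a diagonal starts. It runs southeast for as long as it stays in the ray and in the brick. On its cells we enforce \eqref{eq:accept}, with the value of the track as $w'(r)$ and the value of the row as $w(r)$. Diagonals may also start next to an end or a cut face, but nowhere else.
\end{itemize}
So every wall emits a full ray, and a full ray is never lost at a cut back. We regard it as the same ray on both sides.

\begin{itemize}
\item[(R5)] The columns of a ray are divided into \emph{frames} by marking the westernmost column of each frame. A frame holds a deterministic computation that starts blank at the row marked first and makes one step per row.

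The computation has a counter in base $2^{100}$ that counts all rows, and for $v = 1,2,3$ a counter in base $2^{a_v}$ that counts the rows of value at least $v$. Each counter has one digit per column, with the least significant digit in the west. Carries travel east within a row, at most one per counter across each edge. The marked column checks (V1) and that the filters form a prefix. The filter rows write $1^\kappa$ on a tape with a large fixed number of cells per column, and the later rows simulate $M$ on it.

Neither a carry nor the tape head may cross a boundary between frames. At the row marked last, the checks of the marked column must have succeeded, $M$ must have halted, and every digit of the row counter must have been incremented at least once. Where a ray begins or stops, carries and the tape head may enter and leave freely.
\end{itemize}

\begin{lemma}
\label{lem:frames}
Consider a full ray with $t$ rows, and let $k = k(t)$. Among any $k+1$ consecutive columns, one other than the westernmost is marked. Consecutive marked columns are exactly $k$ apart, and a frame of $k$ columns can be filled if and only if the label is valid. In particular, if the ray has at least $2k+1$ columns, then its label is valid.
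\end{lemma}

\begin{proof}
A digit of the row counter is incremented at most $t$ times, and it passes on one carry for every $2^{100}$ increments. If none of the next $k$ columns is marked, the last of them is incremented at most $t/2^{100k} < 1$ times, which is forbidden. A frame with fewer than $k$ columns would overflow.

In a frame with $k$ columns, the computation checks exactly (V1)--(V3). The tape is long enough for valid labels, since $t \geq \theta(\kappa)$ implies $\kappa = O(k)$. Finally, $2k+1$ consecutive columns include two marked ones.
\end{proof}

\begin{lemma}
\label{lem:walls}
\begin{enumerate}
\item[(a)] A full ray with $t$ rows that enters a brick through a closed face either continues forever or stops at the back of a wall. It has at least $2k(t)+1$ columns from that face on, and its label is valid.
\item[(b)] Every wall is finite and has a valid label. A wall of length $\ell$ has thickness at least $c f(\ell)$.
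\end{enumerate}
\end{lemma}

\begin{proof}
By (R2) and (B2), the ray passes through every cut back into another closed face. If it stops, it does so at a closed back, after crossing a wall. This wall has length at least $t$, so it has more than $\log_2 t \geq 100(k(t)-1)$ filters. Together with (B3), this shows that its thickness is at least $2k(t)+1$. Now (a) follows from Lemma~\ref{lem:frames}.

A wall with $\kappa$ filters has length $\ell < 2^\kappa$, so it has a head, and (a) applies to its ray. By (V3) its thickness is at least $\theta(\kappa) \geq c f(\ell)$.
\end{proof}

If the ray of a wall $A$ stops in a wall $B$, we call $B$ the \emph{parent} of $A$. By (R4), the label of $B$ accepts the label of $A$.

\subsection{Tiles and cracks}

Nothing so far prevents the plane from being filled with thin infinite bricks, each supported by the next. The last layer forces a configuration of $Y$ to appear in that situation.

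Each cell carries a tile of $Y$, and possibly a \emph{pebble}. A horizontal edge inside a brick may be a \emph{crack}. The cracks divide each column into \emph{runs}, and each run is declared \emph{kept} or \emph{reset}. The \emph{successor} of a column is the next column of the same brick or, at a cut back, the first column of the support. A run is \emph{idle} if it has no pebbles.
\begin{itemize}
\item[(P1)] Tiles match within each run, and between a kept run and the successor.
\item[(P2)] If the successor has a crack between two rows of the column, then so does the column. We say that the crack \emph{continues}.
\item[(P3)] A kept run copies every second pebble to the successor, dropping the lowest one, and the successor has no other pebbles on these rows. A reset run must be idle, and the successor has pebbles on all of its rows. A reset run also points north or south, and if it is bounded by a crack on that side, the crack does not continue.
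\item[(P4)] A crack between two idle runs does not continue.
\item[(P5)] The column along a closed back has no pebbles.
\end{itemize}
Idleness and the parity in (P3) are computed by automata that restart at each crack. By our conventions, a run that does not lie between two cracks may therefore count as non-idle without having pebbles, and if there is no crack below it, it may use either parity. In all cases, an idle run has no pebbles, and a kept run with $j$ pebbles copies at least $\lfloor j/2 \rfloor$ of them.

All these rules are local, and they define the SFT $X$. It contains a copy of $Y$: take a single brick covering the plane, with constant symbols and automaton states, no resets, and no signals, rays, cracks or pebbles.

\section{Block gluing}

To \emph{crop} $x \in X$ to a finite rectangle $R$, we restrict all layers to $R$ and intersect the bricks with $R$. Every face on the boundary of $R$ is marked as cut, and so is every back on the boundary that was not a closed back in $x$. All rules that involve only cells of $R$ remain satisfied. Indeed, whatever used to come from outside $R$ now enters through an end or a cut side, and closed sides are parts of closed sides of $x$. In particular, every wall of the cropped pattern comes from a wall of $x$ with the same label. We refer to the data of $x$ as \emph{original}.

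We will surround the cropped pattern by new bricks. The following lemma takes care of their last layer.

\begin{lemma}
\label{lem:overlay}
Let $B$ be a new brick whose closed face supports finitely many cut backs of cropped patterns, no two of them adjacent. Then the last layer can be extended to $B$ so that (P1)--(P4) hold. If $B$ has finite length $N \geq 2$, then only its first $O(\log^2 N)$ columns contain pebbles.
\end{lemma}

\begin{proof}
Suppose $B$ heads north, and fix $y \in Y$. Let $I$ be the interval of rows of one of the cut backs. By following successors in the original configuration, we obtain original data on the rows $I$ in the columns $1, 2, \ldots$ of $B$, up to the first closed back if there is one.

In column $i$, each such $I$ will have a possibly empty subinterval $I_i$ of \emph{old} rows, where we use the original tiles and cracks. All other rows are \emph{new} and carry the tiles of $y$. We put a crack between every old row and an adjacent new row, and none between two new rows. In $B$ we always drop the lowest pebble, and call a run idle exactly when it has no pebbles. We maintain the following invariant.
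\begin{itemize}
\item[$(*)$] The highest and the lowest run of $I_i$ have at most as many pebbles as the original runs containing them. The other runs of $I_i$ are original runs with their original pebbles.
\end{itemize}
We start with $I_1 = I$, with the original pebbles on old rows and no pebbles on new rows. The rules across the cut back then hold as they do in the original configuration.

To obtain $I_{i+1}$, delete idle runs from the top and bottom of $I_i$ until it is empty or both of its extreme runs have pebbles. The deleted runs are reset and become new. The new runs are kept. The runs within $I_{i+1}$ are kept or reset as in the original configuration.

If the original column $i$ lies along a closed back, then $I_{i+1}$ is empty by (P5) and $(*)$. So the original data is available whenever we need it. A deleted run points to the side from which it was deleted. On that side there is a new run, another deleted run or an end of $B$, because the intervals $I$ are not adjacent, so no crack continues there. The extreme runs of $I_{i+1}$ have pebbles. They are therefore kept, and the cracks bounding $I_{i+1}$ may continue without violating (P4). The other runs of $I_{i+1}$, and the cracks inside it, obey the rules because they do so originally. Thus (P1)--(P4) hold. The invariant is preserved: by (P2) every original run is contained in a run of the next column, and an extreme run with $j$ pebbles copies $\lfloor j/2 \rfloor$ of them, while the original run containing it copies at least as many.

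Now suppose that $B$ has length $N$, and let $L = \lceil \log_2 N \rceil + 2$. Of any three consecutive cracks, one stops within $L$ steps. Otherwise the two runs between them would never be reset, so they would lose all their pebbles and violate (P4). Since no cracks are created, at most two remain after $O(L \log N)$ steps.

Every step with a reset either stops a crack or turns the row at an end of $B$ from old to new. So only $O(1)$ later steps involve a reset or stop a crack. During $L$ consecutive steps of neither kind all pebbles disappear, after which any remaining old rows would be reset. Hence after $O(L)$ more steps there are no old rows and no pebbles, and this state persists.
\end{proof}

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=0.65]
\fill[black!12] (0,0) rectangle (3,4);
\fill[black!12] (5,0) rectangle (8,4);
\draw (0.3,0.3) rectangle (2.7,2.7);
\draw (5.3,1.3) rectangle (7.7,3.7);
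\node at (1.5,1.5) {$p$};
\node at (6.5,2.5) {$q$};
\node at (1.5,3.4) {$P$};
\node at (6.5,0.6) {$Q$};
\draw[very thick] (-2,0) -- (10,0);
\draw[very thick] (-2,4) -- (10,4);
\foreach \x in {0,3,5,8} \draw[very thick] (\x,0) -- (\x,4);
\draw (4,0) -- (4,4);
\draw[->] (5,4.7) -- (3,4.7);
\draw[->] (3,-0.7) -- (5,-0.7);
\draw[->] (-1,3) -- (-1,1);
\draw[->] (3.5,1) -- (3.5,3);
\draw[->] (4.5,3) -- (4.5,1);
\draw[->] (9,1) -- (9,3);
\end{tikzpicture}
\caption{The six new bricks around two cropped patterns. Arrows show headings, and thick lines are closed faces. Only the two bricks in the middle are finite.}
\label{fig:glue}
\end{figure}

\begin{proposition}
\label{prop:gluing}
The SFT $X$ is $O(f)$-block gluing.
\end{proposition}

\begin{proof}
Let $p, q \in \lang_n(X)$ and $m = \|\vec v\|_\infty \geq n + C_1 f(n)$, where $C_1$ is a large constant. By symmetry, assume that the first coordinate of $\vec v$ is $m$. Let $D = \lceil \log_2 m \rceil$. Choose rectangles $P$ and $Q$ of width $n + 2D$, with the same $N \leq 3m$ rows, that contain the prescribed positions of $p$ and $q$ with a margin of at least $D$ on all sides. Take configurations of $X$ containing $p$ and $q$ in these positions, and crop them to $P$ and $Q$.

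If $m \leq 2n$, then $m - n \geq C_1 f(m)/2$. Otherwise $m - n \geq m/2$, where $m \geq C_1$ and $f(m) = o(m)$. So by the choice of $C_1$ we may assume that $D > 2k(N)$, and that the $m - n - 2D$ columns between $P$ and $Q$ split into two parts whose widths exceed any prescribed multiple of $f(N)$.

\emph{Bricks.} Make these two parts into walls facing $P$ and $Q$, and cover the rest of the plane by two half-strips and two half-planes with closed faces, as in Figure~\ref{fig:glue}. Every side of $P$ and $Q$ lies in a single closed face, and the new heads lie on the half-planes. So (B1)--(B3) hold.

\emph{Rays.} On the boundaries of $P$ and $Q$, switch on the heads of walls and the full rays at cut backs. All other heads and rays there have a cut side or a missing mark, and get the corresponding flag. Switch on the heads of the two new walls, and flag the heads of the half-strips as having no back.

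A ray emitted by a cropped wall has a valid label by Lemma~\ref{lem:walls}, and we fill it with frames starting at the face. The same will apply to the rays of the two new walls.

Consider now a full ray with $t \leq N$ rows at a cut back, say on the east side of $P$, and let $k = k(t)$. Let $J$ be the original brick that contains its last column in $P$. Follow the original ray eastward from the face of $J$, or from infinity if $J$ has no face.
\begin{itemize}
\item If it has at least $2k+1$ columns, then by Lemma~\ref{lem:frames} its label is valid, and it has a marked column within distance $k$ of the side of $P$. We use the original computation up to that column, and fill the ray with complete frames from there on.
\item Otherwise, Lemma~\ref{lem:walls}(a) shows that $J$ has a cut face and a closed back, and its thickness is at most $2k$. Then $J$ does not meet $p$, and we erase the ray together with its diagonals. No rule requires a ray to be present at a cut face.
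\end{itemize}
All these changes take place in the margin. Every ray that enters a new brick is now full and valid.

\emph{Labels.} The rays entering either new wall have at most $N$ rows in total. Lemma~\ref{lem:labels}(b) gives a valid label that accepts them all and has enough filters for length $N$. The infinite bricks get the value $3$ on all tracks, and no filters. We can now draw all signals and diagonals.

\emph{Tiles and cracks.} If a cut back on the east side of $P$ does not reach the top of $P$, then by (B1) the next cell above it belongs to a brick heading west. Hence no two cut backs on this side are adjacent, and similarly on the other sides. Lemma~\ref{lem:overlay} applies to all six new bricks. The two walls satisfy (P5), since $\log^2 N = O(f(N))$.

The result is a configuration of $X$ that contains $p$ and $q$ in the prescribed positions.
\end{proof}

\section{Invariant measures}

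Let $\mu$ be an ergodic invariant probability measure on $X$. We use Poincar\'e recurrence in the following form. Given a measurable, translation-equivariant property of cells, almost surely every cell that has it is followed by infinitely many others that have it, in both directions of its row and of its column.

A configuration is a \emph{stack} if all its bricks have the same heading and no ends, all faces are closed and all backs are cut.

\begin{lemma}
\label{lem:dichotomy}
Either almost every configuration is a stack, or almost surely all bricks are finite.
\end{lemma}

\begin{proof}
By recurrence, almost surely no brick has one side without having the opposite side. Suppose there is an infinite brick. If its thickness is infinite and its length finite, then its head lies on a brick of infinite length. So there is a brick of infinite length.

If this brick is the whole plane, we have a stack. Otherwise it has finite thickness, and it has a cut side since walls are finite. The support of this side has infinite length and a closed face, so its back is cut, and we can repeat the argument. Hence a half-plane is covered by bricks of infinite length with the same heading, closed faces and cut backs. By recurrence, so is the whole plane. The claim now follows from ergodicity.
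\end{proof}

\subsection{Spirals}

In this subsection and the next, we assume that almost surely all bricks are finite. We will use the following observation.

\begin{lemma}
\label{lem:corner}
Let $J$ head north. If the cell diagonally adjacent to its northwest corner belongs to a brick $F$ heading west, then the head of $J$ lies on $F$.
\end{lemma}

\begin{proof}
The head of $J$ lies on a brick $F'$ heading west. If $F' \neq F$, then the head of $F'$ touches $F$, whereas by (B1) it lies on a brick heading south.
\end{proof}

The \emph{chain} of a brick consists of the brick itself, the support of its back if the back is cut, the support of the back of that brick, and so on. Almost surely all chains are finite. Indeed, in an infinite chain heading north, the heights of the heads are nondecreasing. If they were eventually constant, then by Lemma~\ref{lem:corner} infinitely many heads would lie on the same finite brick. So they tend to infinity. But then, for every $j$, the property of lying in such a chain at distance $j$ below the head fails to recur eastward.

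Given a brick $J$, the chain of the brick on which its head lies thus terminates in a wall, which we call the \emph{roof} of $J$. In particular, walls exist. The roof of a wall is its parent.

Let $A_0$ be any wall and let $A_{i+1}$ be the parent of $A_i$. Write $S_i$ for the rectangle formed by $A_i$ and its ray. Let $p_0$ be the center of $A_0$, and let $p_{i+1}$ be the point where the lengthwise midlines of $S_i$ and $A_{i+1}$ cross. The segment $s_i$ from $p_i$ to $p_{i+1}$ lies in the interior of $S_i$, and its length $\lambda_i$ is a positive multiple of $1/2$. The path $s_0, s_1, \ldots$ turns left at every step.

\begin{lemma}
\label{lem:spiral}
We have $\lambda_{i+2} > \lambda_i$ for all $i$. Consequently, for every $s > 0$ there is an $i$ with $\lambda_i \geq s$ and $\|p_i - p_0\|_\infty < s$.
\end{lemma}

\begin{proof}
We claim that $\lambda_{i+2} \leq \lambda_i$ implies $\lambda_{i+3} < \lambda_{i+1}$. Otherwise $s_{i+3}$ meets $s_i$, so $S_{i+3}$ and $S_i$ have a common cell. The cells of $S_j$ outside $A_j$ lie in bricks with the heading of $A_{j+1}$. Comparing headings, the common cell must lie in $A_i$ and in the ray of $A_{i+3}$. The only wall that this ray enters is the parent of $A_{i+3}$. So $A_{i+4} = A_i$, which contradicts Lemma~\ref{lem:labels}(a).

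By the claim, one inequality $\lambda_{i+2} \leq \lambda_i$ would give $\lambda_{j+2} < \lambda_j$ for all $j > i$, which is impossible. For the last statement, take the least $i$ with $\lambda_i \geq s$. Each coordinate of $p_i - p_0$ is an alternating sum of increasing positive numbers smaller than $s$.
\end{proof}

\subsection{Holes}

Let $E$ be the union of the walls whose length and thickness are at most $r_0$, where $r_0$ is so large that $\rho = \mu(\vec 0 \in E)$ is positive. In this subsection, constants may depend on $r_0$ and $\rho$.

\begin{lemma}
\label{lem:holes}
For all large powers of two $s$, almost surely every cell of $E$ is within distance $Cs$ of a rectangle that is disjoint from $E$ and has side lengths at least $s/8$ and $c f(s)$.
\end{lemma}

\begin{proof}
Start the spiral from the wall containing the cell, and take $i$ as in Lemma~\ref{lem:spiral}. Say $A_i$ heads east. If $A_i$ contains an initial part of $s_i$ of length $s/2$, then by Lemma~\ref{lem:walls}(b) the rectangle can be found inside $A_i$.

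Otherwise the ray of $A_i$ begins within distance $s/2$ of $p_i$ and has at least $s/2$ columns. Number its columns from $1$, and let row $0$ be a row of the ray that touches $s_i$. Let $J(j)$ be the brick containing the cell $(j, 0)$, let $H(j)$ be its roof, and let $v(j)$ be the top row of $H(j)$. In column $j$, the rows $0, \ldots, v(j)$ are covered by $J(j)$ and by a chain of bricks heading west that terminates in $H(j)$.

We claim that either $H(j+1) = H(j)$, or $H(j+1)$ lies entirely above row $v(j)$. We may assume that $J(j+1)$ is the support of the back of $J(j)$, so its head is at least as high as that of $J(j)$. If the row just above this head is at most $v(j)$, then in column $j$ that row belongs to the chain above $J(j)$. By Lemma~\ref{lem:corner} the head of $J(j+1)$ lies on a brick of this chain, and the roofs agree. If that row is above $v(j)$, then so is $H(j+1)$.

The distinct walls among $H(1), \ldots, H(j)$ therefore occupy disjoint sets of rows between $1$ and $v(j)$. Their lengths add up to at least $j$. By Lemma~\ref{lem:walls}(b) and subadditivity, $v(j) \geq c f(j)$.

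Among the rows $0, \ldots, v(j)$ of column $j$, only $H(j)$ and the parent of $A_i$ can be walls. So cells of $E$ occur there only in the top $r_0$ rows, or in the last $r_0$ columns of the ray. Hence $[s/4, s/2 - r_0] \times [0, c f(s/4) - r_0]$ is disjoint from $E$.
\end{proof}

\begin{proposition}
\label{prop:stack}
If $\mu$ is supported on a finite orbit, or if $\sum_n f(n)/n^2 = \infty$, then almost every configuration is a stack.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dichotomy}, we may assume for a contradiction that almost surely all bricks are finite. On a finite orbit there are only finitely many walls and rays up to translation. Then the $\lambda_i$ are bounded, contrary to Lemma~\ref{lem:spiral}.

Suppose now that the series diverges, and let $d(\vec u)$ be the $\ell^\infty$-distance from $\vec u$ to $E$. Let $s$ be a large power of two, let $c_1$ be a small constant, and let $1 \leq j \leq c_1 f(s)$. Let $Q$ be a square of side $s$, and let $Q'$ be a concentric square whose side is a large constant multiple of $s$. Put
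\[ e = |E \cap Q|, \qquad U = \{ \vec u \in Q' \mid d(\vec u) = j \}. \]
We claim that $|U| \geq e/(16s)$.

If $e > 0$, then by Lemma~\ref{lem:holes} the square $Q'$ contains a line segment of at least $s/16$ cells on which $d > j$. Say it is vertical. Suppose $|U| < e/(16s)$, so that also $|U| < s/16$. Then some row of $Q'$ meets the segment and avoids $U$. Since $E \cap Q$ meets at least $e/s$ columns, some column of $Q'$ meets $E$ and avoids $U$. As $d$ changes by at most $1$ between neighbors, we have $d > j$ on the whole row and $d < j$ on the whole column. But the two cross, and this contradiction proves the claim.

Taking expectations gives $\mu(d(\vec 0) = j) \geq c_2/s$ for some $c_2 > 0$, whenever $1 \leq j \leq c_1 f(s)$. A sum of reciprocals of distinct powers of two is at most twice its largest term. Thus, with $s$ ranging over the large powers of two,
\[ 1 \geq \sum_{j \geq 1} \mu(d(\vec 0) = j) \geq \frac{c_2}{2} \sum_{j \geq 1} \ \sum_{s \,:\, c_1 f(s) \geq j} \frac{1}{s} = \frac{c_2}{2} \sum_s \frac{\lfloor c_1 f(s) \rfloor}{s}. \]
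The last series diverges by Cauchy's condensation test, a contradiction.
\end{proof}

\subsection{Stacks}

\begin{lemma}
\label{lem:stack}
Suppose almost every configuration is a stack. Then almost surely the tiles form a configuration of $Y$, and the entropy of $\mu$ is at most $h(Y)$.
\end{lemma}

\begin{proof}
Say the bricks head north. By (P2), a crack never begins as we move east, so by recurrence a crack never stops either. If there is a crack, then by recurrence every run lies between two cracks. By (P3) no run is ever reset, so every run eventually loses its pebbles, which contradicts (P4). Thus there are no cracks, and each column is a single run.

After a reset, all later columns have infinitely many pebbles, so there is no second reset. By recurrence there are no resets at all. Now (P1) shows that the tiles form a configuration of $Y$.

Similarly, since there are no heads, (R3) shows that a nonempty row never begins, and hence it never stops. So the rays are constant along rows, and all their flags are on.

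We count the $N \times N$ patterns of such configurations. The bricks, the symbols of the tracks and the flags of the runs are constant along columns, and the symbols and marks of the rays are constant along rows. This gives $2^{O(N)}$ choices. A ray with $t$ rows that avoids the top and bottom rows of the square is full, so by Lemma~\ref{lem:frames} its frames have at most $k(t) \leq t$ possible positions. At most two other rays meet the square, and each has at most $2^N$ choices of frames. In total, the frames contribute $2^{O(N)}$ choices.

Given these data, the signals, diagonals, computations, pebbles and automaton states in the square are determined by what enters through its boundary. So there are at most $2^{O(N)} N_N(Y)$ patterns, and the entropy of $\mu$ is at most $h(Y)$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
The SFT $X$ contains a copy of $Y$, and it is $O(f)$-block gluing by Proposition~\ref{prop:gluing}.

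If $X$ is not aperiodic, it has a totally periodic configuration. Apply Proposition~\ref{prop:stack} and Lemma~\ref{lem:stack} to the uniform measure on its orbit. The tiles of this configuration form a totally periodic configuration of $Y$, which proves (a).

If the series diverges, the same two results show that every ergodic measure on $X$ has entropy at most $h(Y)$. The variational principle gives $h(X) \leq h(Y)$, and the embedding gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
If the series diverges, apply Theorem~\ref{thm:embed} to an aperiodic SFT $Y$ of zero entropy, such as Robinson's \cite{Ro71}. If it converges, apply Proposition~\ref{prop:lower} with $g = \lceil Cf \rceil$, noting that an aperiodic SFT has more than one configuration.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By \cite{HoMe10}, the entropies of nonempty $\Z^2$ SFTs are exactly the nonnegative $\Pi^0_1$ numbers. Taking the product with Robinson's SFT makes such an SFT aperiodic without changing its entropy. Now apply Theorem~\ref{thm:embed} with $f(n) = n/\log_2(n+1)$. The second claim is Theorem~\ref{thm:embed}(a) with $f(n) = n^{11/12}$.
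\end{proof}

\end{document}
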